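\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Counting differentials with fixed residues in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the meromorphic differentials with prescribed orders and residues on a general curve, when just enough zeros and poles are held at general positions to make the number finite. The answer is a closed formula, valid for every genus, any number of zeros, every residue tuple, and every choice of the points held fixed. We prove a formula of the same generality for primitive $k$-differentials. The case of one zero on the Riemann sphere is a theorem of Chen and Prado.
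\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mu=(a_1,\ldots,a_m,-b_1,\ldots,-b_n)$ be a tuple of integers with $a_i\geq 0$ and $b_j>0$, and let $r=(r_1,\ldots,r_n)\in\CC^n$. Assume that
$$\sum a_i-\sum b_j=2g-2\quad\text{and}\quad \sum r_j=0.$$
On a smooth projective complex curve $X$ of genus $g$ we look for differentials $\omega$ and distinct labeled points $z_i$, $p_j$ with
$${\rm div}(\omega)=\sum a_iz_i-\sum b_jp_j\quad\text{and}\quad \Res_{p_j}\omega=r_j .$$
For $r\neq0$ such pairs $(X,\omega)$ depend on $2g-1+m$ parameters. We therefore choose a set $F$ of $m+2-g$ of the labels $z_i,p_j$, and we fix $X$ together with these points as a general point of $\cM_{g,|F|}$. (We always assume $2g-2+|F|>0$. The meaning of ``general'' may depend on $\mu$ and $r$.) The other labels are called \emph{moving}. What is the number $N(\mu,r,F)$ of solutions?

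We identify sets of poles with subsets of $\{1,\ldots,n\}$. For such sets put
$$b_I=\sum_{j\in I}b_j,\qquad r_I=\sum_{j\in I}r_j,\qquad f_J=\frac{(b_J-1)!}{(b_J-|J|)!},\qquad E^r_I(u)=\sum u^sf_{J_1}\cdots f_{J_s}.$$
The last sum is over the unordered partitions of $I$ into nonempty sets $J_1,\ldots,J_s$ with $r_{J_1}=\cdots=r_{J_s}=0$. In particular $E^r_\emptyset=1$, and $E^0_I$ is a sum over all partitions of $I$.

If $g=0$ and $m=1$, then $F$ consists of three points and carries no moduli. In this case the answer is known.

\begin{thm}[{Chen--Prado \cite[Theorem 1.2]{CP}}]
\label{thm:CP}
For $g=0$ and $\mu=(a,-b_1,\ldots,-b_n)$,
$$N(\mu,r,F)=-(a+1)^{-2}\,E^r_{\{1,\ldots,n\}}(-a-1).$$
\end{thm}

Gendron and Tahar \cite{GT1} had treated residues with at most one partial sum vanishing. In the language of polynomial dynamics, Sugiyama had treated simple poles \cite{Su1,Su2} and generic residues \cite{Su3}. Later Chen, Gendron, Prado, and Tahar \cite{CGPT2} counted $k$-differentials on $\PP^1$ with exactly two singularities besides the poles of order divisible by $k$, and Das \cite{Da} extended Theorem~\ref{thm:CP}, for nonzero $r_j$, to characteristic $p\geq \sum b_j$. All these counts take place in genus zero, in strata where the residues alone leave finitely many differentials. The topology of isoresidual fibers of positive dimension is studied in \cite{CGPT1,CMST}.

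Chen and Prado proposed to extend their count to more zeros, higher genus, and $k$-differentials, for instance by fixing moduli of the underlying curve. We carry out the three extensions together, with no restriction on the residues.

Let $\Pi$ be a partition of the $m+n$ labels. The \emph{order} of a part is the sum of the corresponding entries of $\mu$. A part is \emph{pure} if it consists of poles only. We always denote the pure parts by $J_1,\ldots,J_s$, and we put
$$r_\Pi=(r_{J_1},\ldots,r_{J_s})\in\CC^s,\qquad f_\Pi=f_{J_1}\cdots f_{J_s}.$$
Call $\Pi$ \emph{separating} if no part contains two zeros. The part containing $z_i$ is then written $\{z_i\}\cup I_i$. Call $\Pi$ \emph{admissible} if, in addition, no part contains two labels of $F$. If $c_1,\ldots,c_\ell$ are the orders of the parts disjoint from $F$, put
$$D(\Pi)=g!\,(\ell-g)!\;c_1\cdots c_\ell\; e_g(c_1,\ldots,c_\ell),$$
where $e_g$ is the elementary symmetric polynomial and $D(\Pi)=0$ for $\ell<g$. Finally define
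\begin{equation}
\label{eqn:gamma}
L^r_I(\kappa)=\Big(1-\frac{b_I}{\kappa}\Big)E^r_I(-\kappa),\qquad
\gamma^r_I(\kappa)=\begin{cases}L^r_I(\kappa)&\text{if } b_I<\kappa,\\ 0&\text{if } b_I\geq\kappa,\end{cases}
\end{equation}
the first for all $\kappa\neq0$ and the second for $\kappa\in\ZZ_{>0}$.

\begin{thm}
\label{thm:main}
For all $g$, $\mu$, $r$, and $F$ as above, $N(\mu,r,F)$ is equal to
\begin{equation}
\label{eqn:main}
S(\mu,r,F)=\sum_{\substack{\Pi\ {\rm admissible}\\ r_\Pi\neq0}}D(\Pi)\,f_\Pi\prod_{i=1}^m\gamma^r_{I_i}(a_i+1).
\end{equation}
\end{thm}

Each factor has a geometric meaning. The number $D(\Pi)$ is a de Jonqui\`eres number of the diagonal where the points of each part come together. The number $f_J$ is the multiplicity of a collision of the poles in $J$. The factor $\gamma^r_{I_i}$ removes the false solutions in which poles have fallen into $z_i$. It is obtained by inverting a matrix of collision multiplicities, and it is the source of the powers of $a+1$ in Theorem~\ref{thm:CP}; see Remark~\ref{rem:CP}.

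Without partial sum vanishings the formula can be summed, and its cancellations disappear. Introduce a variable $h_{z_i}$ or $h_{p_j}$ for each moving label, and let $Z_l=\sum a_i^lh_{z_i}$ and $P_l=\sum b_j^lh_{p_j}$.

\begin{cor}
\label{cor:general}
Suppose $n\geq2$ and $r_I\neq0$ for all $\emptyset\neq I\subsetneq\{1,\ldots,n\}$. Let $b=\sum b_j$. Then $N(\mu,r,F)$ is the coefficient of the product of all the variables in
\begin{equation}
\label{eqn:general}
\frac{1}{(1-Z_1)(1-P_0)^{b-n+1}}\left(Z_2+\frac{P_2-P_1^2}{(1-P_1)^2}\right)^{g}.
\end{equation}
If all $a_i$ are positive, this number is positive. In that case a general curve of genus $g\geq2$ carries a differential of type $\mu$ with residues $r$ if and only if $m\geq g-2$.
\end{cor}

The last assertion is an analogue, with fixed residues, of Bud's theorem \cite{Bu} on the image of a meromorphic stratum in $\cM_g$.

Now let $k\geq2$. Keep $b_j\in\ZZ_{>0}$ and $\sum a_i-\sum b_j=2g-2$, but allow any $a_i\in\frac1k\ZZ\setminus\ZZ_{<0}$. A $k$-differential has type $\mu$ if its divisor is $k(\sum a_iz_i-\sum b_jp_j)$. Every stratum of $k$-differentials has this form. We still call the $z_i$ zeros, and we call $z_i$ \emph{fractional} if $a_i\notin\ZZ$. The $k$-residue at $p_j$ is the $k$-th power of the residue of a local $k$-th root. A $k$-differential is primitive if it is not a power of a differential of lower order. There is no Residue Theorem for these, so we take $|F|=m+1-g$. For any $\rho\in\CC^n$, let $N_k(\mu,\rho,F)$ be the number of primitive $k$-differentials of type $\mu$ with $k$-residues $\rho$ on the general pointed curve. A \emph{root vector} of $\rho$ is a tuple $r$ with $r_j^k=\rho_j$ for all $j$.

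We extend $\gamma$, and hence $S$, to $\kappa\notin\ZZ$ by
\begin{equation}
\label{eqn:gammafrac}
\gamma^r_I(\kappa)=\begin{cases}L^0_I(\kappa)&\text{if }\kappa<0,\\[2pt] \sum L^r_{I_1}(\kappa)\,E^0_{I_2}(\kappa')\,L^0_{I_3}(\kappa')&\text{if }\kappa>0,\end{cases}
\end{equation}
where the sum is over the decompositions $I=I_1\sqcup I_2\sqcup I_3$, with empty sets allowed, such that $\kappa'=\kappa-b_{I_1}-b_{I_2}>0$. Put
$$d=\gcd(k,ka_1,\ldots,ka_m),\qquad \tau=k^{2g}\prod_{p\mid d,\ p\text{ prime}}(1-p^{-2g}).$$
One more term appears, because two fractional zeros can merge into a zero of an abelian differential. Set $T(\mu,r,F)=0$ unless $d=1$ and there are exactly two fractional zeros, say $z_1$ and $z_2$. In that case set
\begin{equation}
\label{eqn:T}
T(\mu,r,F)=\sum \kappa\,\gamma^r_{I_1}(a_1+1)\,\gamma^r_{I_2}(a_2+1)\,E^r_{I_3}(\kappa)\,N(\mu',r|_{I_0},F').
\end{equation}
Here we sum over the decompositions $\{1,\ldots,n\}=I_0\sqcup I_1\sqcup I_2\sqcup I_3$ with $r_{I_0}=0$ such that $\{z_1,z_2\}\cup I_1\cup I_2\cup I_3$ has order $\kappa-1\geq0$ and contains at most one label of $F$. Contracting this set to a single zero gives $(\mu',F')$, and the last factor is given by Theorem~\ref{thm:main}.

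\begin{thm}
\label{thm:k}
For all $k\geq2$, $g$, $\mu$, $\rho$, and $F$,
$$N_k(\mu,\rho,F)=\frac1k\sum_{r}\big(\tau\,S(\mu,r,F)-T(\mu,r,F)\big),$$
where $r$ runs over the root vectors of $\rho$.
\end{thm}

The problem studied in \cite{CGPT2} is the case $g=0$, $m=2$.

As in \cite{CP}, we express residue conditions through the tautological line bundle. However, we let the points collide on the fixed curve $X$, and we use no level graphs. The residue conditions define a cone in a bundle of principal parts, and the main step expands the class of this cone in diagonals (Proposition~\ref{prop:cone}). The coefficients $f_J$ come from B\'ezout's theorem for homogeneous equations. That computation goes back to Sugiyama \cite{Su1,Su3}, and equivalent equations appear in \cite{Da}. The same expansion, applied on the affine line, then gives the multiplicities of the false solutions.

We do not classify the special residues for which the counts vanish. Also, for $r=0$ our count is zero. Counting residueless differentials up to scale, as in \cite{BR}, is a different problem with one fixed point fewer.

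Section~\ref{sec:diagonal} introduces the parameter space and its diagonals. Section~\ref{sec:principal} computes the class of the cone. Section~\ref{sec:one} finds the multiplicity of one collision. Section~\ref{sec:multiple} proves the two theorems and the corollary, and ends with examples.

\section{Diagonal classes}
\label{sec:diagonal}

We treat all $k\geq1$ together. For $k=1$ we put $\rho=r$, $N_1=N$, $d=\tau=1$, and $T=0$. Let $\nu=2$ if $k=1$ and $\nu=1$ otherwise, so that $|F|=m+\nu-g$. Chow groups have rational coefficients. We use two known facts.
\begin{enumerate}
\item[(a)] The substack of $\cM_{g,l}$ defined by $\OO(\sum m_ix_i)\cong K^k$, as a fiber product over the relative Jacobian, is smooth. Its codimension is $g-1$ at $k$-th powers of holomorphic abelian differentials and $g$ elsewhere \cite[Proposition 1.2]{Sc}.
\item[(b)] On a stratum of $k$-differentials, the residues of local $k$-th roots at the poles of order divisible by $k$ are linear functions of period coordinates \cite[Section 2]{BCGGM2}. They are independent, except at $k$-th powers of abelian differentials, where the Residue Theorem is the only relation.
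\end{enumerate}

Write $\cD=\sum a_iz_i-\sum b_jp_j$. The moving points vary in $X^{n+g-\nu}$, with collisions allowed. Let $\cP\subset X^{n+g-\nu}$ be the closed subscheme where $K^{k/d}(-\frac kd\cD)$ is a torsion point of exact order $d$. Each point of $\cP$ carries a $k$-differential $\zeta$ with divisor $k\cD$, unique up to scale. The open set $\cP^\circ$ where all $m+n$ points are distinct parameterizes the primitive $k$-differentials of type $\mu$ up to scale.

A point of $\cP$ partitions the labels into \emph{clusters} of coinciding points. A cluster is \emph{integral} if it contains no fractional zero. For a cluster $C$, let $r_C$ be the sum of the $r_j$ over its poles. Let $\Delta_\Pi\subset\cP$ be the locus where the points in each part of $\Pi$ coincide.

\begin{lem}
\label{lem:general}
The following hold for a general pointed curve.
\begin{enumerate}
\item[{\rm (i)}] Consider a point of $\cP$, with partition into clusters $\Pi$, at which the $k$-residues of $\zeta$ at the integral clusters form a multiple, possibly zero, of $(r_C^k)_C$ for some root vector $r$. Then some pure cluster has nonzero $k$-residue, no cluster containing a zero has order in $\ZZ_{<0}$, and one of two cases occurs:
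\begin{enumerate}
\item[{\rm (A)}] $\Pi$ is separating;
\item[{\rm (B)}] $d=1$, there are exactly two fractional zeros, and they are the only two zeros that share a cluster. In this case $\zeta$ is the $k$-th power of an abelian differential.
\end{enumerate}
\item[{\rm (ii)}] At such a point, the residues of $\zeta^{1/k}$ at the pure clusters define a local isomorphism from $\Delta_\Pi$ to $\PP^{s-1}$ in case {\rm (A)} with $k\geq2$. In the other cases they define a local isomorphism to the hyperplane given by the Residue Theorem.
\item[{\rm (iii)}] $\cP$ is smooth of pure dimension $n-\nu$, or empty, and it is transverse to every diagonal.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose a point as in (i) has $s'$ integral clusters of negative order and $m'$ other clusters. Each of the latter contains a zero, so $m'\leq m$. Put $\delta_1=1$ if one of the $s'$ clusters has nonzero $k$-residue. Put $\delta_2=1$ if $\zeta$ is the $k$-th power of an abelian differential with no pole at the $m'$ clusters. Otherwise put $\delta_1=0$ or $\delta_2=0$, respectively.

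Now let the pointed curve vary. By (a) and (b), the points with these discrete data form a smooth locus in $\cM_{g,m'+s'}$ of dimension $2g-3+m'+\delta_1+\delta_2$. There are finitely many such loci, and only those that dominate $\cM_{g,|F|}$ occur for a general pointed curve. Hence
$$m'+\delta_1+\delta_2\geq m+\nu.$$
For $k=1$ this forces $m'=m$ and $\delta_1=\delta_2=1$. For $k\geq2$ and $\delta_2=0$ it forces $m'=m$ and $\delta_1=1$. Both give (A).

Let $k\geq2$ and $\delta_2=1$. The torsion point defining $\cP$ is then trivial, so $d=1$ and fractional zeros exist. Each of them shares its cluster with another one. Thus $m'\leq m-1$, and the inequality forces $m'=m-1$ and $\delta_1=1$. This gives (B). In all cases every zero lies in one of the $m'$ clusters, and (i) follows.

In each case the locus has the same dimension as $\cM_{g,|F|}$. By generic smoothness its general fiber is finite and reduced, which is (ii). By (i), no point of $\cP$ carries the $k$-th power of a holomorphic differential. So (a) and generic smoothness show that $\cP$ meets each open diagonal in a smooth scheme of codimension $g$. This is (iii).
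\end{proof}

Let $\OO(-1)$ be the line bundle on $\cP$ spanned by $\zeta$, and put $\xi=\frac1kc_1(\OO(1))$. For separating $\Pi$, the locus $\Delta_\Pi$ has dimension $s-\nu$. It is empty unless $\Pi$ is admissible and $s\geq\nu$.

\begin{lem}
\label{lem:integral}
If $\Pi$ is admissible and $s\geq\nu$, then $\int_{\Delta_\Pi}\xi^{s-\nu}=\tau D(\Pi)$.
\end{lem}

\begin{proof}
We have $\Delta_\Pi\subset X^\ell$ with $\ell=g+s-\nu$. Let $h_l$ be the class of a point on the $l$-th factor. The pullback of $\OO(-1)$ to $X\times\Delta_\Pi$ is $K^k(-k\cD)$. Restricting to a general point of $X$ gives $\xi=\sum c_lh_l$ in cohomology.

The Jacobian has $(k/d)^{-2g}\tau$ points of exact order $d$. The map $X^g\to{\rm Pic}(X)$ given by $(x_l)\mapsto\OO(\sum n_lx_l)$ has degree $g!\prod n_l^2$ over its target component (see \cite[Chapter VIII, \S5]{ACGH}). Taking $n_l=kc_l/d$ and expanding $\xi^{\ell-g}$, we obtain
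$$\tau\,g!\,(\ell-g)!\sum_{\substack{G\subset\{1,\ldots,\ell\}\\ |G|=g}}\ \prod_{l\in G}c_l^2\prod_{l\notin G}c_l=\tau D(\Pi).\qedhere$$
\end{proof}

\section{Principal parts}
\label{sec:principal}

Put $\alpha_i=0$ if $a_i\in\ZZ$. Otherwise choose $\alpha_i\leq\min(a_i,0)$ with $a_i-\alpha_i\in\ZZ$. For $k=1$ all branches and covers below can be ignored.

We begin with a local model. Let $C$ be a set of labels with set of poles $I$. Let $\bA_C\cong\CC^{|C|-1}$ be the space of positions of these points on the $x$-line, modulo translation. Put
$$w=\prod_{z_i\in C}(x-z_i)^{\alpha_i},\qquad B=\prod_{j\in I}(x-p_j)^{b_j},\qquad \omega_C=\prod_{z_i\in C}(x-z_i)^{a_i}\,\frac{dx}{B}.$$
Let $\cE_C$ be the vector bundle on $\bA_C$ of forms $wQ\,dx/B$, where $Q$ is a polynomial of degree less than $b_I$. If $Q$ is only holomorphic near the poles, reduction modulo $B$ gives the \emph{principal part} of $wQ\,dx/B$ in $\cE_C$. We use the same symbol for a form and its principal part. On the finite normal cover of $\bA_C$ obtained by extracting $k$-th roots of the $p_j-z_i$, we choose a branch of $w$ at each $p_j$. The sections
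$$\sigma_v=\sum_{j\in I}v_j\,\frac{w(x)}{w(p_j)}\,\frac{dx}{x-p_j}\qquad(v\in\CC^I)$$
are regular because $\alpha_i\leq0$. Where the points are distinct, $\sigma_v$ is the unique principal part with at most simple poles and with residues $v$.

Next we globalize. Choose a finite normal cover of $\cP$ on which $\OO(1)=H^k$ for a line bundle $H$ (see \cite{BG}). Enlarge it so that over $\cP^\circ$ a branch of $\omega=\zeta^{1/k}$, depending linearly on a vector in $H^{-1}$, is chosen at each $p_j$. With $\mathcal A=\sum(a_i-\alpha_i)z_i$, $\mathcal B=\sum b_jp_j$, and $\pi$ the projection along $X$, set
$$\cE=\pi_*\big(\OO(\mathcal A)/\OO(\mathcal A-\mathcal B)\big)\otimes H^{-1}.$$
This is the bundle of principal parts of the forms $\psi\omega$ with $\psi\in\OO(\mathcal A)$. Taking $\psi=1$ gives a section $\omega$ of $\cE\otimes H$.

Near a point of $\cP$, choose a coordinate on $X$ at each cluster $C$. By Lemma~\ref{lem:general}(iii), the resulting map $\cP\to\prod_C\bA_C$ is a submersion. Near $C$ we can write $\omega=\phi_C\omega_C$ with $\phi_C$ a holomorphic unit, and this identifies $\cE$ with the pullback of $\bigoplus_C\cE_C$. In particular the $\sigma_v$, for $v\in\CC^n$, are global regular sections of $\cE$. Each $\bA_C$ has the same product structure near any of its points.

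We adopt the following convention. Classes and multiplicities computed on a cover are pushed forward and divided by its degree. By the projection formula they do not change when the cover is enlarged. A change of branches permutes the root vectors, so sums over all root vectors are independent of the choices. In local computations of such sums we always take $w=1$ on integral clusters.

Let $Y$ be $\cP$ or a local model. In the second case $\cE$ means $\cE_C$ and $n$ means $|I|$. Over the locus of distinct points, consider the subbundle of $\cE$ where all residues vanish. For $r\neq0$, consider also the subbundle where the residue vector lies in $\CC r$. Denote their closures by $\cR$ and $\cC_r$. They are cones of codimension $n$ and $n-1$. Locally $\cR$ is the product of the cones $\cR_C$ of the clusters.

Near a point with clusters $\Pi$, integration around an integral cluster $C$ defines a linear form $\res_C$ on $\cE$. By continuity,
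\begin{equation}
\label{eqn:res}
\res_C(\cR)=0,\qquad \res_C(\sigma_v)=v_C,\qquad (\res_C)_C\ \text{maps $\cC_r$ into }\CC\cdot(r_C)_C.
\end{equation}
If $r_\Pi\neq0$, one of these forms splits off the line $\CC\sigma_r$ from $\cE$. Near such a point we therefore have
\begin{equation}
\label{eqn:split}
\cC_r=\cR+\CC\sigma_r\cong\cR\times\CC.
\end{equation}

\begin{lem}
\label{lem:degrees}
Suppose $C$ contains at most one zero and $I\neq\emptyset$. Then $\cR_C$ is a subbundle of $\cE_C$. The quotient has a frame in which the components of $\sigma_v$ are homogeneous, as follows.
\begin{enumerate}
\item[{\rm (i)}] If $C$ is integral, one component is $v_I$ and the others have degrees $b_I-|I|+1,\ldots,b_I-1$. At the origin, the elements of $\cR_C$ have poles of order at most $b_I-|I|+1$.
\item[{\rm (ii)}] If $C$ contains a fractional zero $z_i$, the degrees are $l-1-\alpha_i$ for $b_I-|I|<l\leq b_I$.
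\end{enumerate}
\end{lem}

\begin{proof}
Place one of the points at $x=0$, namely the zero if there is one. Put $\alpha=0$ and $W=1$ in case (i), and $\alpha=\alpha_i$ and $W=x^{\alpha+1}$ in case (ii). The map
$$Q\longmapsto d\Big(WQ\prod_{j\in I}(x-p_j)^{1-b_j}\Big),\qquad \deg Q<b_I-|I|,$$
takes values in $\cR_C$. It is injective on every fiber, since the function in parentheses is never a nonzero constant. By comparison of ranks its image is $\cR_C$.

At the origin the quotient therefore has the basis $x^{\alpha-l}dx$, where $l=1$ or $b_I-|I|+2\leq l\leq b_I$ in case (i), and $b_I-|I|<l\leq b_I$ in case (ii). The forms $x^{\alpha+b_I-l}dx/B$ give a frame near the origin, and hence everywhere by homogeneity. Under simultaneous scaling of $x$ and the points, they have degree $\alpha+1-l$, while $\sigma_v$ has degree $0$.
\end{proof}

For a fractional zero put $\beta_{i,I}=\prod_{l=b_I-|I|+1}^{b_I}(l-1-\alpha_i)$. For any other zero put $\beta_{i,I}=0$ if $I\neq\emptyset$. In both cases $\beta_{i,\emptyset}=1$. For separating $\Pi$ let $\beta_\Pi=\prod_i\beta_{i,I_i}$.

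A cone $\mathcal W\subset\cE$ has an equivariant class $[\mathcal W](u)\in A_*(Y)[u]$ for the scaling of the fibers \cite{EG}. For any line bundle $\mathcal L$, the refined pullback \cite[Chapter 6]{Fu} of $\mathcal W\otimes\mathcal L$ by a section of $\cE\otimes\mathcal L$ has class $[\mathcal W](c_1(\mathcal L))$. The same holds after flat base change.

\begin{prop}
\label{prop:cone}
Let $\Pi$ run over the separating partitions, and let $r$ run over the root vectors of $\rho\neq0$. Then
\begin{align*}
[\cR](u)&=\sum_\Pi u^sf_\Pi\beta_\Pi[\Delta_\Pi],\\
\sum_r[\cC_r](u)&=\sum_r\sum_{\Pi:\,r_\Pi\neq0}u^{s-1}f_\Pi\beta_\Pi[\Delta_\Pi].
\end{align*}
For $Y=\bA_C$ these identities also hold equivariantly for the scaling of $x$.
\end{prop}

\begin{proof}
Let $1\leq j\leq n$ and let $\Lambda\subset\CC^n$ be a general subspace of dimension $j$. The $\sigma_\lambda$ for $\lambda\in\Lambda$ define a section of $\cE\otimes\OO_{\PP\Lambda}(1)$ over $Y\times\PP\Lambda$. Pulling back $\cC_r$ by this section and pushing forward to $Y$ gives the coefficient of $u^{j-1}$ in $[\cC_r](u)$. This class has codimension $n-j$.

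Suppose $\sigma_\lambda\in\cC_r$ at a point with clusters $\Pi$, where $\lambda\neq0$. By \eqref{eqn:res} we have $\lambda_\Pi\in\CC r_\Pi$. Since $\Lambda$ is general, either $s<j$, or $s=j$ and $r_\Pi\neq0$. On the other hand, the points with clusters $\Pi$ form a locus of codimension at least $n-s$, with equality only if $\Pi$ is separating. So our class is a combination of the components of the $\Delta_\Pi$ with $\Pi$ separating, $s=j$, and $r_\Pi\neq0$. Moreover, near a general point of such a component there are no solutions outside $\Delta_\Pi$. Its coefficient is thus a local intersection multiplicity.

By \eqref{eqn:split} and Lemma~\ref{lem:degrees}, this is the multiplicity of the zero scheme of the section $\sigma_{\lambda-tr}$ of $\bigoplus_{C\in\Pi}\cE_C/\cR_C$, where $t\in\CC$ is an extra unknown. The $s$ linear equations $\lambda_\Pi=tr_\Pi$ determine $[\lambda]$ and $t$ transversally. The resulting vector $v=\lambda-tr$ is general subject to $v_\Pi=0$.

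If an integral cluster contains both a zero and a pole, then $v_C\neq0$ and there is no solution. In this case $\beta_\Pi=0$. Otherwise the remaining equations split into one system on each $\bA_C$. This system consists of $\dim\bA_C$ homogeneous equations of positive degree with an isolated solution. By B\'ezout's theorem its multiplicity is the product of the degrees. (For a fractional zero placed at $0$, apply the theorem in the variables $p_j^{1/k}$ and divide by $k^{|I|}$.) By Lemma~\ref{lem:degrees} the total multiplicity is $f_\Pi\beta_\Pi$. This proves the second identity.

For $\cR$, the coefficient of $u^n$ is $[Y]$. For the coefficient of $u^j$ with $j<n$, take $\dim\Lambda=j+1$. Now $\lambda_\Pi=0$ forces $s\leq j$, and the same argument applies with $v=\lambda$. Finally, on $\bA_C$ the cones and the sections $\sigma_\lambda$ are invariant under scaling of $x$, so the whole argument is equivariant.
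\end{proof}

\section{One collision}
\label{sec:one}

In this section $C$ consists of a set $I$ of poles together with either one zero, or two fractional zeros whose orders add up to an integer. Put $\delta=0$ in the first case and $\delta=1$ in the second. Let $\kappa-1$ be the order of $C$, and assume $\kappa\notin\ZZ_{\leq0}$. These are the clusters with zeros that Lemma~\ref{lem:general} allows.

For a holomorphic unit $\phi(x)$, consider on $\bA_C$ the conditions
\begin{equation}
\label{eqn:local}
\phi\,\omega_C-\sigma_r\in\cR_C,\qquad\text{and also}\quad\oint\phi\,\omega_C=0\quad\text{if }\delta=1.
\end{equation}
The contour surrounds all the points. The total codimension of the conditions is $|I|+\delta=\dim\bA_C$. We first need a variant of \cite[Lemma 3.6]{BCGGM1}.

\begin{lem}
\label{lem:nonzero}
Take a nonzero point of $\bA_C$, and if $\delta=1$ assume that $\oint\omega_C=0$ there. Then $\omega_C$ has a nonzero residue at some pure cluster.
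\end{lem}

\begin{proof}
Suppose not. If there is one zero, or if the two zeros coincide, place it at $0$. If there are two distinct zeros, send them to $0$ and $\infty$ by a M\"obius transformation; the old point at infinity becomes a pole of order $\kappa+1$ without residue. In each case we obtain a form
$$\chi=x^c\prod_{l=1}^{s}(x-q_l)^{-n_l}\,dx,\qquad s\geq1,$$
with no residues at the distinct nonzero points $q_l$, and with $\kappa_0=c+1-\sum n_l\notin\ZZ_{\leq0}$.

Choose a polynomial $Q$ of degree less than $\sum(n_l-1)$ such that, for $G=x^{c+1}Q\prod(x-q_l)^{1-n_l}$, the form $\chi-dG$ is regular at every $q_l$. Then $(\chi-dG)/(x^cdx)$ is a rational function without finite poles that vanishes at infinity. Hence $\chi=dG$ and $Q\neq0$. At infinity, $G$ has leading exponent $\kappa_0+s+\deg Q$. This is neither $0$ nor $\kappa_0$, whereas $\chi\sim x^{\kappa_0-1}dx$. This is a contradiction.
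\end{proof}

Define
\begin{equation}
\label{eqn:M}
M^r_C=\kappa^{\delta}\sum_\Pi\kappa^sf_\Pi\beta_\Pi,
\end{equation}
where $\Pi$ runs over all separating partitions of $C$ if $\kappa<0$, and over those with $r_\Pi=0$ if $\kappa>0$. Note that $M^r_C=1$ if $C$ is a single zero.

\begin{prop}
\label{prop:mult}
\begin{enumerate}
\item[{\rm (i)}] Let $\phi$ vary in a compact family of units on a fixed disc. Then there is a neighborhood of the origin in $\bA_C$, independent of $\phi$, in which \eqref{eqn:local} has no nonzero solution.
\item[{\rm (ii)}] For $\phi=1$, the intersection multiplicity of \eqref{eqn:local} at the origin, summed over the root vectors $r$ of $\rho|_I$, is $\sum_rM^r_C$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose there is a sequence of solutions $\theta y$ with $\|y\|=1$ and $\theta>0$ tending to $0$. Passing to a subsequence, we may assume that $y\to y_0\neq0$ and $\phi(0)\to\phi_0\neq0$. Let $J$ be a pure cluster of $y_0$. By \eqref{eqn:res}, the total residue of $\phi\omega_C$ at the poles in $J$, at the point $\theta y$, is a sum of $k$-th roots of the $\rho_j$ for $j\in J$. It thus lies in a fixed finite set. After multiplication by $\theta^{-\kappa}$, its absolute value converges to that of $\phi_0\res_J\omega_C$ at $y_0$. Since $\theta^{-\kappa}$ tends to $0$ or $\infty$, this finite limit must be zero. If $\delta=1$, rescaling also gives $\oint\omega_C=0$ at $y_0$. This contradicts Lemma~\ref{lem:nonzero}.

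(ii) For $\phi=1$ the same argument applies with $\theta\to\infty$. So the solutions form a bounded affine variety, that is, a finite set. Now replace $\sigma_r$ by $t\sigma_r$ and consider the resulting system on $\bA_C\times\CC$. It is homogeneous if $t$ has degree $\kappa$. By Lemma~\ref{lem:nonzero} and \eqref{eqn:res}, a solution $(y,t)$ with $y\neq0$ has $t\neq0$. The intersection is therefore proper, and its cycle is
$$M\cdot[\{0\}\times\CC]+O.$$
Here $M$ is the multiplicity we want, and $O$ is a combination of closures of orbits with $y\neq0$ and $t\neq0$. Let $\eta$ be the equivariant class of a hyperplane through the origin of $\bA_C$. Both $\omega_C-t\sigma_r$ and $\oint\omega_C$ have degree $\kappa$, so
$$M\eta^{|I|+\delta}+[O]=(\kappa\eta)^\delta\,[\cR](\kappa\eta).$$

If $\kappa<0$, the orbits in $O$ are closed and miss the origin, so $[O]=0$. If $r=0$, then $O$ is empty. Suppose $\kappa>0$ and $r\neq0$. Then $O$ is finite over $\bA_C$. Let $O'$ be its pushforward. Contracting the coordinate $t$ to zero shows that $[O]=\kappa\eta\,[O']$.

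We claim that $O'$ is the cycle defined by $\omega_C\in\cC_r$, together with $\oint\omega_C=0$ if $\delta=1$. Indeed, at a nonzero point of either cycle we have $r_\Pi\neq0$, by Lemma~\ref{lem:nonzero} and \eqref{eqn:res}. There \eqref{eqn:split} identifies the two cycles. Both have dimension one, so they are equal. Hence
$$[O]=(\kappa\eta)^{\delta+1}\,[\cC_r](\kappa\eta).$$
Now sum over $r$ and apply Proposition~\ref{prop:cone}, with $[\Delta_\Pi]=\eta^{|I|-s}$. For $\kappa>0$ the terms with $r_\Pi\neq0$ cancel, and in all cases we obtain \eqref{eqn:M}.
\end{proof}

\section{Multiple collisions}
\label{sec:multiple}

We first show that the numbers $\gamma$ invert the multiplicities $M$. Introduce variables $\epsilon_1,\ldots,\epsilon_n$ and put
$$\epsilon_J=\prod_{j\in J}\epsilon_j,\qquad \Phi^r=\sum_{J\neq\emptyset,\ r_J=0}f_J\epsilon_J,\qquad \partial=\sum_jb_j\epsilon_j\frac{\partial}{\partial\epsilon_j}.$$
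With square brackets denoting coefficients, we have
\begin{equation}
\label{eqn:series}
E^r_I(u)=[\epsilon_I]\,e^{u\Phi^r},\qquad L^r_I(\kappa)=[\epsilon_I]\,(1+\partial\Phi^r)\,e^{-\kappa\Phi^r}.
\end{equation}

\begin{lem}
\label{lem:inverse}
Fix a zero $z_i$ and write $\kappa_I=a_i+1-b_I$. For every $r$ and every set $I$ of poles,
$$\sum_{I'\subset I,\ \kappa_{I'}\notin\ZZ_{\leq0}}M^r_{\{z_i\}\cup I'}\;\gamma^r_{I\setminus I'}(\kappa_{I'})=\beta_{i,I}.$$
\end{lem}

\begin{proof}
If $\kappa_I\in\ZZ_{\leq0}$, both sides vanish. Use the other sets $I$ to index triangular matrices, whose entries for $I'\subset I$ are
$$\mathsf E^r_{I',I}=E^r_{I\setminus I'}(\kappa_I),\qquad \mathsf L^r_{I',I}=L^r_{I\setminus I'}(\kappa_{I'}),\qquad \mathsf G_{I',I}=\gamma^r_{I\setminus I'}(\kappa_{I'}).$$
Their diagonal entries are $1$. If $J=I\setminus I'$ is nonempty, \eqref{eqn:series} gives
$$(\mathsf L^r\mathsf E^r)_{I',I}=[\epsilon_J]\,(1+\partial\Phi^r)e^{-b_J\Phi^r}=[\epsilon_J]\,(1-\partial/b_J)\,e^{-b_J\Phi^r}=0.$$
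Thus $\mathsf L^r\mathsf E^r=1$ for every $r$, including $r=0$.

Let $\mathsf E$ be the matrix whose column $I$ is that of $\mathsf E^r$ if $\kappa_I>0$, and that of $\mathsf E^0$ if $\kappa_I<0$. Let a subscript $+$ denote the block indexed by the sets with $\kappa_I>0$. This family is closed under taking subsets. Hence
$$\mathsf L^0\mathsf E=\begin{pmatrix}\mathsf L^0_+\mathsf E^r_+&0\\0&1\end{pmatrix},\qquad\text{while}\qquad \mathsf G=\begin{pmatrix}\mathsf L^r_+\mathsf E^0_+&0\\0&1\end{pmatrix}\mathsf L^0$$
by \eqref{eqn:gamma} and \eqref{eqn:gammafrac}. So $\mathsf G\mathsf E=1$, and therefore $\mathsf E\mathsf G=1$. By \eqref{eqn:M}, the row vector $(M^r_{\{z_i\}\cup I})_I$ equals $(\beta_{i,I})_I\,\mathsf E$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:k}]
If $\rho=0$, which includes the case $n=0$, there are no solutions by Lemma~\ref{lem:general}(i), and the formulas give zero. Assume $\rho\neq0$ and argue by induction on $n$.

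Let $\cE_0=\cE$ if $k\geq2$. If $k=1$, let $\cE_0\subset\cE$ be the kernel of the total residue. Then $\omega$ is a section of $\cE_0\otimes H$, and $\cC_r\subset\cE_0$ has codimension $n-\nu=\dim\cP$. For $k=1$ the quotient $\cE/\cE_0$ is trivial, so the class of $\cC_r$ in $\cE_0$ is $[\cC_r](u)/u$. By Proposition~\ref{prop:cone} and Lemma~\ref{lem:integral}, the intersection number of $\omega$ with $\cC_r\otimes H$, summed over the root vectors, is
\begin{equation}
\label{eqn:V}
V=\tau\sum_r\sum_{\substack{\Pi\ {\rm admissible}\\ r_\Pi\neq0}}D(\Pi)f_\Pi\beta_\Pi .
\end{equation}

We now compute $V$ point by point. Suppose $\omega\in\cC_r$ at a point with clusters $\Pi$. By \eqref{eqn:res}, Lemma~\ref{lem:general}(i) applies, and $r_\Pi\neq0$. By \eqref{eqn:split} we have $\omega-t\sigma_r\in\cR$ for some $t$, and $t\neq0$ because some residue is nonzero. At a pure cluster $J$ the form $\omega$ has a pole of order exactly $b_J$, while Lemma~\ref{lem:degrees}(i) allows at most $b_J-|J|+1$. So every pure cluster is a single pole. Let $I_0$ be the set of these poles.

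Accordingly, call $\Pi$ a \emph{pattern} if it has the shape (A) or (B), its pure parts are single poles, no part contains two labels of $F$, and no part containing a zero has order in $\ZZ_{<0}$. Contracting each part of a pattern to one label gives new data $(\mu_\Pi,F_\Pi)$. Consider the pairs consisting of a point of $\cP$ with clusters $\Pi$ and a nonzero root vector $r|_{I_0}$, such that the residue vector of $\omega$ at $I_0$ is a nonzero multiple of $r|_{I_0}$. In case (A) there are $kN_k(\mu_\Pi,\rho|_{I_0},F_\Pi)$ such pairs, since each $k$-differential matches exactly $k$ root vectors. In case (B) only the points where $\omega$ is an abelian differential occur. Using this global branch at all poles of $I_0$, we find $N(\mu_\Pi,r|_{I_0},F_\Pi)$ of them for each $r|_{I_0}$. We read this number as $0$ if $r_{I_0}\neq0$.

Near such a pair, the intersection is defined on $\cP\times\CC$ by
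$$\Res_{p_j}\omega=tr_j\quad(j\in I_0),\qquad t^{-1}\phi_C\,\omega_C-\sigma_r\in\cR_C\quad(C\text{ not pure}).$$
If an integral cluster $C$ containing a zero has $r_C\neq0$, there is no solution nearby, and $M^r_C=0$. Assume this does not happen. For $k=1$, working in $\cE_0$ amounts to dropping one of the equations indexed by $I_0$. In case (B), the nearby forms $\omega$ remain single-valued outside a small disc around the cluster $C$ of the two fractional zeros. Add to one of the equations indexed by $I_0$ all the others, and also the equations $\res_{C'}\omega=0$ that belong to the integral clusters $C'$ with a zero. By the Residue Theorem, this turns it into $\oint\phi_C\omega_C=0$.

In all cases, Lemma~\ref{lem:general}(ii) shows that the remaining equations indexed by $I_0$ cut out a reduced point of $\Delta_\Pi\times\CC$, and their number is the dimension of that space. So they define a submanifold of $\cP\times\CC$ that maps locally isomorphically to $\prod_C\bA_C$. On it we are left with the systems \eqref{eqn:local}, with units $\phi=t^{-1}\phi_C$ that depend on all the variables. Deform each unit to $1$ through $\exp(\theta\log\phi)$, $0\leq\theta\leq1$. By Proposition~\ref{prop:mult}(i) and conservation of number, the multiplicity does not change. The systems are then independent, and Proposition~\ref{prop:mult}(ii) applies to each. We conclude that
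\begin{equation}
\label{eqn:recursion}
\begin{split}
V={}&\sum_{\Pi\text{ of shape (A)}}kN_k(\mu_\Pi,\rho|_{I_0},F_\Pi)\prod_{C}\sum_{r|_C}M^r_C\\
&+\sum_r\sum_{\Pi\text{ of shape (B)}}N(\mu_\Pi,r|_{I_0},F_\Pi)\prod_CM^r_C,
\end{split}
\end{equation}
where $\Pi$ runs over patterns and $C$ over their parts that are not pure.

The partition into singletons contributes $kN_k(\mu,\rho,F)$. Every other pattern of shape (A) gives a problem with fewer poles and the same $d$. (For $k=1$ its coefficient vanishes unless $r_{I_0}=0$.) By induction it suffices to check that \eqref{eqn:recursion} holds when each $kN_k$ is replaced by the sum of $\tau S-T$ over root vectors. In view of \eqref{eqn:V}, this follows from two identities for each fixed $r$:
\begin{align*}
\sum_{\Pi\text{ of shape (A)}}S(\mu_\Pi,r|_{I_0},F_\Pi)\prod_CM^r_C&=\sum_{\substack{\Pi'\ {\rm admissible}\\ r_{\Pi'}\neq0}}D(\Pi')f_{\Pi'}\beta_{\Pi'},\\
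\sum_{\Pi\text{ of shape (A)}}T(\mu_\Pi,r|_{I_0},F_\Pi)\prod_CM^r_C&=\sum_{\Pi\text{ of shape (B)}}N(\mu_\Pi,r|_{I_0},F_\Pi)\prod_CM^r_C.
\end{align*}

For the first identity, an admissible partition for $(\mu_\Pi,F_\Pi)$ is the same as an admissible partition $\Pi'$ for $(\mu,F)$ that is coarser than $\Pi$. The two have the same pure parts and the same value of $D$. Fix $\Pi'$ and sum over $\Pi$. Lemma~\ref{lem:inverse}, applied at each zero, gives the factor $\beta_{\Pi'}$.

For the second identity, insert \eqref{eqn:T} and apply Lemma~\ref{lem:inverse} at $z_1$ and $z_2$ only. The part $C=\{z_1,z_2\}\cup I$ acquires the weight
$$\kappa\sum_{I=I_1\sqcup I_2\sqcup I_3}\beta_{1,I_1}\beta_{2,I_2}E^r_{I_3}(\kappa),$$
which is $M^r_C$ by \eqref{eqn:M}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Only partitions with all $I_i=\emptyset$ contribute to \eqref{eqn:main}. For these, $r_\Pi\neq0$ means $s\geq2$, that is, $\ell\geq g$. So this condition can be dropped.

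Let $y$ be the power series with $y=1+\sum\epsilon_jy^{b_j}$, and let $\Phi=\log y$. By Lagrange inversion, $[\epsilon_J]\Phi=f_J$. Also, $D(\Pi)$ is the coefficient of $x_1\cdots x_\ell$ in $(\sum c_l^2x_l)^g/(1-\sum c_lx_l)$. Hence $N(\mu,r,F)$ is the coefficient of the product of the moving variables $h_{z_i}$ and $\epsilon_j$ in
\begin{equation}
\label{eqn:gf}
\frac{(Z_2+\partial^2\Phi)^g}{1-Z_1+\partial\Phi}\prod_{p_j\in F}\frac{\partial\Phi}{\partial\epsilon_j},
\end{equation}
where the variables of the fixed poles are set to zero after differentiation.

Substitute $h_{p_j}=\epsilon_jy^{b_j-1}$. The equation for $y$ and its derivatives give
$$y=\frac1{1-P_0},\quad \frac{\partial\Phi}{\partial\epsilon_j}=\frac{y^{b_j-1}}{1-P_1},\quad 1+\partial\Phi=\frac1{1-P_1},\quad \partial^2\Phi=\frac{P_2-P_1^2}{(1-P_1)^3}.$$
The Jacobian of $(\log\epsilon_j)$ with respect to $(\log h_{p_j})$ is $1-y(P_1-P_0)=y(1-P_1)$. So, to extract the coefficient in the new variables, we multiply by $y(1-P_1)\prod_{p_j\notin F}y^{b_j-1}$. The total power of $y$ is then $b-n+1$.

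If $n_F$ poles are fixed, there are $n_F+g-2$ moving zeros. Replacing each $h_{z_i}$ by $h_{z_i}/(1-P_1)$ and multiplying by $(1-P_1)^{n_F+g-2}$ does not change the coefficient. The extra powers of $1-P_1$ now cancel, and we obtain \eqref{eqn:general}.

For nonempty $J$, the coefficient of $\prod_{j\in J}h_{p_j}$ in $(P_2-P_1^2)/(1-P_1)^2$ is
$$|J|!\,(b_J-|J|+1)\prod_{j\in J}b_j>0.$$
So each of the $g+1$ factors of \eqref{eqn:general} has nonnegative squarefree coefficients. There are $n+g-2\geq g$ variables. Take one variable from each of the last $g$ factors and the rest from the first. If all $a_i>0$, this gives a positive term. Finally, a set $F$ exists when $m\geq g-2$. When $m<g-2$, the pairs $(X,\omega)$ depend on only $2g-1+m<3g-3$ parameters.
\end{proof}

\begin{remark}
\label{rem:CP}
We recover Theorem~\ref{thm:CP} from \eqref{eqn:main}. Take $F=\{z_1,p_1,p_2\}$ and $\kappa=a+1$. Write $S$ as the sum over all admissible $\Pi$ minus the sum over those with $r_\Pi=0$.

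In the first sum fix $I_1=I$. By Corollary~\ref{cor:general}, the sum of $D(\Pi)f_\Pi$ over the partitions of $I^c$ is $f_{I^c}/(\kappa-b_I)$. We get $\kappa^{-1}\sum_IE^r_I(-\kappa)f_{I^c}$. These are the terms of Theorem~\ref{thm:CP} in which $p_1$ and $p_2$ lie in the same part.

For the second sum, combine \eqref{eqn:series} with \eqref{eqn:gf} for $\Phi^r$. The factors $1+\partial\Phi^r$ cancel, and the contribution is
$$-[\epsilon_3\cdots\epsilon_n]\ e^{-\kappa\Phi^r}\,\frac{\partial\Phi^r}{\partial\epsilon_1}\frac{\partial\Phi^r}{\partial\epsilon_2}.$$
These are the terms in which $p_1$ and $p_2$ lie in different parts.
\end{remark}

\begin{remark}
The following cases can be checked independently.

Let $g=0$, $n=6$, all $b_j=1$, $r=(1,1,1,-1,-1,-1)$, and $F=\{z_1,z_2,p_1,p_4\}$. For $(a_1,a_2)=(2,2)$, grouping \eqref{eqn:main} by $(|I_1|,|I_2|)$ gives $8-4-4+4=4$. These are the four labelings of the moving poles of $d\log\big((x^3-p_1^3)/(x^3-p_4^3)\big)$. For $(a_1,a_2)=(3,1)$ we get $8-8=0$, as we must, since a map of degree three has no point of ramification index four.

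Let $g=1$ and $k=2$. For $\mu=(2,-1,-1)$ and $F=\{z_1\}$ we have $\tau=3$. For $r_1r_2\neq0$, the sum $S$ equals $2$ if $r_1+r_2\neq0$ and $-2$ otherwise. For $\mu=(\frac32,\frac12,-1,-1)$ and $F=\{p_1,p_2\}$ we have $\tau S=6$, while $T=12$ if $r_1+r_2=0$ and $T=0$ otherwise. In both strata $N_2=12$ for general $\rho$, and $N_2=0$ for $\rho=(1,1)$. This agrees with the obstructions in genus one found by Gendron and Tahar \cite{GT2}.
\end{remark}

\begin{thebibliography}{BCGGM2}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[BCGGM1]{BCGGM1} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, and M. M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. 167 (2018).

\bibitem[BCGGM2]{BCGGM2} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, and M. M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. 6 (2019).

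\bibitem[BG]{BG} S. Bloch and D. Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. 12 (1971).

\bibitem[Bu]{Bu} A. Bud, \emph{The image in the moduli space of curves of strata of meromorphic and quadratic differentials}, arXiv:2002.04321.

\bibitem[BR]{BR} A. Buryak and P. Rossi, \emph{Counting meromorphic differentials on $\mathbb{CP}^1$}, Lett. Math. Phys. 114 (2024).

\bibitem[CGPT1]{CGPT1} D. Chen, Q. Gendron, M. Prado, and G. Tahar, \emph{Isoresidual curves}, arXiv:2412.16810.

\bibitem[CGPT2]{CGPT2} D. Chen, Q. Gendron, M. Prado, and G. Tahar, \emph{Finite isoresidual covers in strata of $k$-differentials}, arXiv:2510.01630.

\bibitem[CMST]{CMST} D. Chen, S. Mullane, N. Salter, and G. Tahar, \emph{The residual map as a stratified fibration over the resonance arrangement}, arXiv:2611.07499.

\bibitem[CP]{CP} D. Chen and M. Prado, \emph{Counting differentials with fixed residues}, arXiv:2307.04221.

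\bibitem[Da]{Da} S. Das, \emph{Fixed-residue differentials and collision diagonals in positive characteristic}, arXiv:2612.42858.

\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GT1]{GT1} Q. Gendron and G. Tahar, \emph{Isoresidual fibration and resonance arrangements}, arXiv:2007.14872.

\bibitem[GT2]{GT2} Q. Gendron and G. Tahar, \emph{Diff\'erentielles quadratiques \`a singularit\'es prescrites}, arXiv:2111.12653.

\bibitem[Sc]{Sc} J. Schmitt, \emph{Dimension theory of the moduli space of twisted $k$-differentials}, Doc. Math. 23 (2018), arXiv:1607.08429.

\bibitem[Su1]{Su1} T. Sugiyama, \emph{The moduli space of polynomial maps and their fixed-point multipliers}, arXiv:0708.2512.

\bibitem[Su2]{Su2} T. Sugiyama, \emph{The moduli space of polynomial maps and their fixed-point multipliers: II. Improvement to the algorithm and monic centered polynomials}, arXiv:1802.07474.

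\bibitem[Su3]{Su3} T. Sugiyama, \emph{The moduli space of polynomial maps and their holomorphic indices: I. Generic properties in the case of having multiple fixed points}, arXiv:2009.11815.

\end{thebibliography}

\end{document}
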